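\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\St}{St}
\def\vP{\vec{P}}
\def\vI{\vec{I}}
\def\fF{\mathfrak{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\dn{{\downarrow}}

\title{A short proof that coarsest stable component systems exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of Ziemia\'nski's theorem that every finite pre-cubical set with no loops has coarsest stable future, past and total component systems. We show that the union of an arbitrary family of component systems on a directed space with no loops is a component system, provided that one member of the family is finite. The coarsest system is then the union of all of them.
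\end{abstract}

\maketitle

\section{Introduction}

A directed space, or d-space \cite{Gr}, is a topological space in which some of the paths are declared to be directed. In concurrency theory such a space describes a program, and the space of directed paths between two points records the ways of passing from one state to another \cite{FGHMR}. There is one path space for every pair of points, so one would like to organize them by cutting the d-space into finitely many components.

The component categories of \cite{FGHR,Hau,GH} do this by collapsing paths whose concatenation maps are equivalences for all relevant choices of the remaining endpoint. An example of Dubut \cite{Dubut} shows that a complex of four squares may then have uncountably many components. Ziemia\'nski \cite{Z} asks for an equivalence only when the remaining endpoint is sufficiently far along its own component. This leads to stable future, past and total component systems. Related constructions can be found in \cite{GHK,RPair}.

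The main theorem of \cite{Z} makes these systems into invariants. It has two parts. First, a d-space with no loops that has a finite future (past, total) system has a coarsest one. Second, this applies to the realization of every finite pre-cubical set with no loops, and there the coarsest future (past) system is closed, that is, its components have final (initial) points. We prove both parts, for every class of equivalences allowed in \cite{Z}; see Theorems \ref{t:Coarsest} and \ref{t:Cubical} and Corollary \ref{c:Main}.

The only earlier proof known to us is the original one. For the first part, it forms the union of two finite systems, orders the components of each, shows that the maximal components of the two systems are unique and cofinal with one another in every class of the union, and constructs stabilizing paths by induction over the order. This occupies \cite[Propositions 4.2--4.9]{Z}, and rests on the properties of cofinality and of stable path spaces developed in \cite[Section 3]{Z}.

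We avoid this comparison altogether. Stabilization can be tested at a single point (Proposition \ref{p:Criterion}). It follows at once that each class of the union contains a component of the given finite system in which the paths of \emph{all} the systems stabilize (Proposition \ref{p:Top}). One property of points, which passes in both directions along such paths, then replaces the induction (Proposition \ref{p:Good}). The other systems may be infinite, and there may be any number of them. In particular, the coarsest system is shown to be coarser than infinite systems too, a case that the union theorem \cite[Theorem 4.1]{Z} does not cover. For pre-cubical sets, the three partitions needed are the fibres of maps that round all coordinates to one value, and we treat them together.

The definitions and several ingredients are due to Ziemia\'nski: the union of systems, the use of a topmost component, the cancellation of paths in a contractible path space, the cubical partitions, and their deformation by self-maps of the interval \cite[Propositions 4.2, 4.8 and 5.5]{Z}. Such deformations are homotopy flows in the sense of Raussen \cite{RInv,RPair}. Taking all systems at once has a precedent in the greatest Yoneda system of \cite{Hau,GH}. No result of these papers is used in our proofs.

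\section{Preliminaries}

\subsection*{Directed spaces}

A \emph{d-space} is a space $X$ with a set of paths $[0,1]\to X$, the \emph{d-paths}, that contains the constant paths $\sigma_x$ and is closed under concatenation $*$ and under precomposition with non-decreasing continuous self-maps of $[0,1]$. A \emph{d-map} is a continuous map preserving d-paths. Reversing all d-paths gives the d-space $X^{op}$.

Let $\vP(x,y)$ be the space of d-paths from $x$ to $y$, with the compact-open topology, and write $x\leq y$ if it is non-empty. We say that $X$ \emph{has no loops} if $\vP(x,x)=\{\sigma_x\}$ for all $x$; then $\leq$ is a partial order. For $A\subseteq X$ put
\[
	A_{\geq z}=\{x\in A\mid x\geq z\},\qquad A_{\leq z}=\{x\in A\mid x\leq z\},\qquad
	\dn A=\{x\in X\mid x\leq z\text{ for some }z\in A\}.
\]

For d-paths $\alpha$, $\beta$, let $\vP(\alpha,\beta):\vP(\alpha(1),\beta(0))\to\vP(\alpha(0),\beta(1))$ be the map $\omega\mapsto\alpha*\omega*\beta$. We abbreviate $\vP(\alpha,\sigma_z)$ to $\vP(\alpha,z)$ and $\vP(\sigma_x,\beta)$ to $\vP(x,\beta)$. Concatenation is associative and unital up to reparametrization, so there are homotopies
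\begin{gather}
	\vP(\alpha*\gamma,z)\simeq\vP(\alpha,z)\circ\vP(\gamma,z),\label{e:Concat}\\
	\vP(\alpha(0),\beta)\circ\vP(\alpha,\beta(0))\simeq\vP(\alpha,\beta)\simeq\vP(\alpha,\beta(1))\circ\vP(\alpha(1),\beta).\label{e:Square}
\end{gather}
Two d-paths are \emph{homotopic} if they lie in the same path component of some $\vP(x,y)$. Homotopic d-paths induce homotopic maps.

\subsection*{Equivalences}

Throughout, $\fF$ is a class of continuous maps such that:
\begin{enumerate}[\normalfont (a)]
\item if two of $f$, $g$, $g\circ f$ belong to $\fF$, then so does the third;
\item a map homotopic to a member of $\fF$ belongs to $\fF$;
\item every weak homotopy equivalence belongs to $\fF$;
\item every member of $\fF$ is a bijection on $\pi_0$.
\end{enumerate}
The equivalence systems of \cite[Definition 2.6]{Z} satisfy these axioms, and two more that we do not need. A space $Y$ is \emph{$\fF$--contractible} if $Y\to\{*\}$ belongs to $\fF$. Such a space is non-empty and path-connected by (d). By (a), the source of a map in $\fF$ is $\fF$--contractible if and only if its target is.

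\section{Stable components}

Let $X$ be a d-space with no loops. We recall the future notions of \cite[Section 3]{Z}, omitting $\fF$ from their names. The past notions are obtained by passing to $X^{op}$.

A non-empty set $A\subseteq X$ is \emph{d-convex} if it contains every d-path whose endpoints it contains; equivalently, if $x\leq y\leq x'$ and $x,x'\in A$ imply $y\in A$. It is \emph{future connected} if from any two of its points there are d-paths in $A$ to a common point. For future connected $A$, a statement holds \emph{for large $z\in A$} if it holds on $A_{\geq z_0}$ for some $z_0\in A$. Finitely many statements that hold for large $z$ do so simultaneously.

\begin{df}
Let $A$ be future connected and let $\alpha$ be a d-path in $X$. The \emph{stabilizer} $\St^+(\alpha;A)$ is the set of all $z\in A$ such that $\vP(\alpha,\beta)\in\fF$ for every d-path $\beta$ in $A_{\geq z}$. If it is non-empty, then $\alpha$ \emph{stabilizes in} $A$. We write $\St^+(x;A)$ for $\St^+(\sigma_x;A)$, and $\St^-(A;x)$ for its past counterpart.
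\end{df}

Stabilizers are upward closed in $A$, so a non-empty stabilizer contains all large $z\in A$.

\begin{df}\label{d:System}
A \emph{future system} (in full, a stable future $\fF$--component system) is a partition of $X$ into sets, called \emph{components}, such that:
\begin{enumerate}[\normalfont (a)]
\item every component is d-convex and future connected;
\item every d-path contained in a component stabilizes in every component;
\item every component $A$ is \emph{future trivial}: $\vP(a,z)$ is $\fF$--contractible for some $a\in A$ and $z\in\St^+(a;A)$.
\end{enumerate}
It is \emph{closed} if every component has a final, i.e.\ greatest, point. A \emph{total system} is a partition that is both a future and a past system, and in which any two components $A,B$ have a \emph{stabilizing pair}: points $a\in A$, $b\in B$ with $b\in\St^+(a;B)$ and $a\in\St^-(A;b)$.
\end{df}

In \cite{Z}, the space $\vP(a,z)$ in (c) is called the stable path space from $A$ to $A$. The choice of $a$ and $z$ is immaterial: increasing $z$, or moving $a$ along a d-path in $A$ while $z$ is large, changes this space by a map in $\fF$.

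\begin{prp}\label{p:Criterion}
Let $T$ be a component of a future system, and let $\alpha$ be any d-path in $X$, from $x$ to $y$. The following conditions are equivalent:
\begin{enumerate}[\normalfont (a)]
\item $\alpha$ stabilizes in $T$;
\item $\vP(\alpha,z)\in\fF$ for large $z\in T$;
\item $\vP(\alpha,z)\in\fF$ for some $z\in\St^+(x;T)\cap\St^+(y;T)$.
\end{enumerate}
\end{prp}
\begin{proof}
Taking $\beta$ constant gives (a)$\Rightarrow$(b). Every constant path lies in a component and so stabilizes in $T$; this gives (b)$\Rightarrow$(c).

Let $z$ be as in (c), and let $\beta$ be a d-path in $T_{\geq z}$ starting at $u$. Choose $\delta\in\vP(z,u)$; it lies in $T_{\geq z}$ by d-convexity. By \eqref{e:Square},
\[
	\vP(\alpha,u)\circ\vP(y,\delta)\simeq\vP(x,\delta)\circ\vP(\alpha,z).
\]
The last three maps belong to $\fF$, hence so does $\vP(\alpha,u)$. Therefore $\vP(\alpha,\beta)\simeq\vP(x,\beta)\circ\vP(\alpha,u)$ belongs to $\fF$.
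\end{proof}

\section{The coarsest component systems}

A partition $\cC$ is \emph{coarser} than $\cB$ if each member of $\cB$ lies in a member of $\cC$. A future (past, total) system is \emph{coarsest} if it is coarser than every system of the same kind; there is at most one such system.

Let $\Sigma$ be any set of future systems on $X$ that contains a finite system $\cA$. Its \emph{union} $\cC$ is the finest partition that is coarser than every member of $\Sigma$. We call the members of $\cC$ \emph{classes}. A d-path is \emph{elementary} if it lies in a component of some member of $\Sigma$. Since components are future connected, two points lie in the same class exactly when they are joined by a finite zig-zag of elementary paths.

\begin{thm}\label{t:Union}
The union $\cC$ is a future system. If $\cA$ is closed, then so is $\cC$. If all members of $\Sigma$ are total systems, then so is $\cC$.
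\end{thm}

The proof rests on two propositions.

\begin{prp}\label{p:Top}
Every class $C$ contains a component $T_C$ of $\cA$ in which all elementary paths stabilize.
\end{prp}
\begin{proof}
There are $t\in C$ and $T\in\cA$ with $C_{\geq t}\subseteq T$. Otherwise $C$ would contain a sequence $t_0\leq t_1\leq\cdots$ whose consecutive terms lie in different components of $\cA$. By d-convexity these components would all be distinct, but $\cA$ is finite. Note that $T\subseteq C$, since $t\in T$.

Let $\alpha$ be a d-path from $x$ to $y$ in a component of some $\cB\in\Sigma$. Choose $z\geq t$ in $\St^+(x;T)\cap\St^+(y;T)$, and let $B\subseteq C$ be the component of $\cB$ containing $z$. As $\alpha$ stabilizes in $B$, there is $w\in B_{\geq z}$ with $\vP(\alpha,w)\in\fF$. Now $w\in C_{\geq t}\subseteq T$ and $w\geq z$, so $w\in\St^+(x;T)\cap\St^+(y;T)$. By Proposition \ref{p:Criterion}, $\alpha$ stabilizes in $T$. Put $T_C=T$.
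\end{proof}

Fix the components $T_C$, and let $\cW$ be the set of d-paths that stabilize in all of them. It contains the elementary paths. By Proposition \ref{p:Criterion}(b) and \eqref{e:Concat}, $\cW$ is closed under homotopy, and
\begin{equation}\label{e:TwoOfThree}
	\text{if two of $\alpha$, $\gamma$, $\alpha*\gamma$ belong to $\cW$, then so does the third.}
\end{equation}

\begin{prp}\label{p:Good}
Let $C$ be a class. Every $x\in C$ has the following property:
\[
	\text{for large $z\in T_C$, the space $\vP(x,z)$ is $\fF$--contractible and contained in $\cW$.}\tag{$*$}
\]
\end{prp}
\begin{proof}
Let $a\in T_C$ and $z_0\in\St^+(a;T_C)$ witness the future triviality of $T_C$. For $z\in (T_C)_{\geq z_0}$, a d-path from $z_0$ to $z$ induces a map $\vP(a,z_0)\to\vP(a,z)$ in $\fF$, so $\vP(a,z)$ is $\fF$--contractible. Its elements lie in $T_C$ by d-convexity, so they are elementary. Thus $a$ has property $(*)$.

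It remains to show that, for an elementary path $\alpha$ from $x$ to $y$ in $C$, the point $x$ has property $(*)$ if and only if $y$ does. For large $z\in T_C$, the map $\vP(\alpha,z):\vP(y,z)\to\vP(x,z)$ belongs to $\fF$. So if one of these spaces is $\fF$--contractible, both are. In that case pick $\gamma\in\vP(y,z)$. Both spaces are path-connected, so \eqref{e:TwoOfThree} gives
\[
	\vP(y,z)\subseteq\cW\iff\gamma\in\cW\iff\alpha*\gamma\in\cW\iff\vP(x,z)\subseteq\cW.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Union}]
Let $C$ and $D$ be classes.

\emph{Convexity and connectedness.} A point $x$ lies in $\dn T_C$ if and only if $\vP(x,z)\neq\emptyset$ for large $z\in T_C$. Since elementary paths stabilize in $T_C$, this condition holds at both ends of an elementary path or at neither. Hence $\dn T_C$ is a union of classes, and in particular $C\subseteq\dn T_C$.

Suppose that $x\leq y\leq x'$ with $x,x'\in C$ and $y\in D$. Then $x\in\dn T_D$ and $y\in\dn T_C$, so $C\subseteq\dn T_D$ and $D\subseteq\dn T_C$. Thus some point of $T_D$ lies between two points of $T_C$. It belongs to $T_C$, so $C=D$. This shows that $C$ is d-convex. Any two points of $C$ have an upper bound in $T_C$, so $C$ is also future connected.

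\emph{Stability and triviality.} As $C\subseteq\dn T_C$ and $T_C$ is d-convex, $C_{\geq z}=(T_C)_{\geq z}$ for every $z\in T_C$. Therefore
\begin{equation}\label{e:Transfer}
	\St^+(\alpha;T_C)\subseteq\St^+(\alpha;C)\qquad\text{for every d-path $\alpha$ in $X$.}
\end{equation}
Let $\alpha$ be a d-path in $C$ from $x$ to $y$. Take $z\in T_C$ large enough for $(*)$ to apply to both $x$ and $y$, and pick $\gamma\in\vP(y,z)$. Then $\gamma$ and $\alpha*\gamma$ belong to $\cW$, hence so does $\alpha$. Thus $\alpha$ stabilizes in $T_D$, and by \eqref{e:Transfer} in $D$. Again by \eqref{e:Transfer}, the points witnessing the future triviality of $T_C$ witness that of $C$. So $\cC$ is a future system.

\emph{Closed and total systems.} A final point of $T_C$ is final in $C$, since $C\subseteq\dn T_C$. Suppose that all members of $\Sigma$ are total. The argument above, applied to $X^{op}$, shows that the same partition $\cC$ is a past system. It also gives components $S_C\subseteq C$ of $\cA$ satisfying the past version of \eqref{e:Transfer}. A stabilizing pair of $(S_C,T_D)$ is then a stabilizing pair of $(C,D)$.
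\end{proof}

\begin{thm}\label{t:Coarsest}
A d-space with no loops that has a finite future (resp.\ past, total) system has a coarsest future (resp.\ past, total) system. If it has a finite closed future (resp.\ past) system, then the coarsest future (resp.\ past) system is closed.
\end{thm}
\begin{proof}
Apply Theorem \ref{t:Union} to the set $\Sigma$ of all future systems, or of all total systems, with $\cA$ the given finite one. For past systems, pass to $X^{op}$.
\end{proof}

\section{Component systems on pre-cubical sets}

A \emph{pre-cubical set} $K$ consists of disjoint sets $K[n]$ of $n$--cubes, $n\geq 0$, and maps $d_i^\varepsilon:K[n]\to K[n-1]$, for $1\leq i\leq n$ and $\varepsilon\in\{0,1\}$, such that $d_i^\varepsilon d_j^\eta=d_{j-1}^\eta d_i^\varepsilon$ when $i<j$. Let $\vI^n$ be the cube $[0,1]^n$, with the coordinatewise non-decreasing paths as d-paths. The \emph{realization} $|K|$ is the quotient d-space of $\coprod_n K[n]\times\vI^n$ in which
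\[
	[d_i^\varepsilon c;t_1,\dots,t_{n-1}]=[c;t_1,\dots,t_{i-1},\varepsilon,t_i,\dots,t_{n-1}].
\]
We assume throughout that $K$ \emph{has no loops}, i.e., that $|K|$ has none. Exchanging $d_i^0$ with $d_i^1$ gives a pre-cubical set whose realization is identified with $|K|^{op}$ by $t\mapsto 1-t$. Thus every statement below has a dual.

Each $x\in|K|$ can be written in exactly one way as $[c;t_1,\dots,t_n]$ with all $t_i\in(0,1)$. We call these $t_i$ the \emph{coordinates} of $x$; a vertex has none. Let $U_c$ be the set of points written in this way with the cube $c$. For $r\in[0,1]$, put $c(r)=[c;r,\dots,r]$ and define the (discontinuous) \emph{rounding map}
\[
	\rho_r:|K|\to|K|,\qquad \rho_r(x)=c(r)\quad\text{for $x\in U_c$.}
\]
For $0<r<1$, the non-empty fibres of $\rho_r$ are the sets $U_c$. For $v\in K[0]$, put $V_v^+=\rho_1^{-1}(v)$ and $V_v^-=\rho_0^{-1}(v)$. Straight segments in cubes show that $\rho_0(x)\leq x\leq\rho_1(x)$.

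\begin{thm}\label{t:Cubical}
For every pre-cubical set $K$ with no loops:
\begin{enumerate}[\normalfont (a)]
\item the sets $U_c$ form a total system on $|K|$;
\item the sets $V_v^+$ form a closed future system, and the sets $V_v^-$ a closed past system.
\end{enumerate}
\end{thm}

A continuous non-decreasing function $h:[0,1]\to[0,1]$ that fixes $0$ and $1$ respects the identifications above. It therefore induces a d-map
\[
	h^K:|K|\to|K|,\qquad [c;t_1,\dots,t_n]\mapsto[c;h(t_1),\dots,h(t_n)],
\]
which, like every d-map, preserves $\leq$.

\begin{prp}\label{p:Rounding}
\ 
\begin{enumerate}[\normalfont (a)]
\item Every $\rho_r$ preserves $\leq$, and its non-empty fibres are d-convex.
\item Let $x\in U_c$ and $0<r<1$. Then $x\geq c(r)$ if and only if all coordinates of $x$ are $\geq r$. Dually, $x\leq c(r)$ if and only if they are all $\leq r$.
\end{enumerate}
\end{prp}
\begin{proof}
(a) On any two given points, $\rho_r$ agrees with $h^K$ for a function $h$ that sends their finitely many coordinates to $r$. So $\rho_r$ preserves $\leq$. Its fibres are d-convex because $\leq$ is antisymmetric.

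(b) If all coordinates are $\geq r$, a straight segment leads from $c(r)$ to $x$. Conversely, let $x\geq c(r)$ and put $h(t)=\min(1,t/r)$. Then $c(1)=h^K(c(r))\leq h^K(x)\leq c(1)$, so $h^K(x)$ is a vertex. For each coordinate $t$ of $x$, the positive number $h(t)$ must therefore be $1$, that is, $t\geq r$.
\end{proof}

\begin{prp}\label{p:Flow}
Let $0<r\leq 1$, and let $\alpha$ be a d-path from $x$ to $y$ with $\rho_r(x)=\rho_r(y)$. If all coordinates of $x$ and $y$ are $\leq r$, and all coordinates of $z\in|K|$ are $\geq r$, then $\vP(\alpha,z)$ is a homotopy equivalence.
\end{prp}
\begin{proof}
Put $p=\rho_r(x)$. Choose $N\geq 1$ with $Nt\geq r$ for all coordinates $t$ of $x$ and $y$, and set
\[
	h(t)=\max(t,\min(Nt,r)),\qquad f_s=((1-s)\id+sh)^K\quad(0\leq s\leq 1).
\]
The d-maps $f_s$ form a homotopy from the identity to $f_1$ that fixes $p$ and $z$, and $f_1(x)=f_1(y)=p$. For $u\in\{x,y,p\}$, define
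\[
	G_u:\vP(u,z)\to\vP(p,z),\qquad\omega\mapsto f_1\circ\omega.
\]
If $u,u'\in\{x,y,p\}$ and $\delta\in\vP(u,u')$, then $f_1\circ\delta$ is a loop, hence constant. Therefore
\begin{equation}\label{e:G}
	G_u\circ\vP(\delta,z)\simeq G_{u'}.
\end{equation}

Since $h\geq\id$, the path $\tau_s(t)=f_{st}(u)$ is a d-path from $u$ to $f_s(u)$. The homotopy $\omega\mapsto\tau_s*(f_s\circ\omega)$ shows that $\vP(\tau_1,z)\circ G_u\simeq\id$. By \eqref{e:G} and the homotopy $\omega\mapsto f_s\circ\omega$, also $G_u\circ\vP(\tau_1,z)\simeq G_p\simeq\id$. So $G_x$ and $G_y$ are homotopy equivalences, and \eqref{e:G} for $\delta=\alpha$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Cubical}]
All the sets in question are d-convex by Proposition \ref{p:Rounding}(a).

(a) Any two points of $U_c$ lie below $c(r)$ for $r$ near $1$, and above $c(r)$ for $r$ near $0$. So $U_c$ is future and past connected. Let $a,b$ be cubes and $0<r<1$. By Proposition \ref{p:Rounding}(b), Proposition \ref{p:Flow} and its dual, and \eqref{e:Square},
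\begin{equation}\label{e:Both}
	\vP(\alpha,\beta)\in\fF\quad\text{for all d-paths $\alpha$ in $(U_a)_{\leq a(r)}$ and $\beta$ in $(U_b)_{\geq b(r)}$.}
\end{equation}
Any d-path $\alpha$ in $U_a$ lies below $a(r)$ for some $r<1$, and then $b(r)\in\St^+(\alpha;U_b)$ by \eqref{e:Both}. Past stability is dual. Also by \eqref{e:Both}, the points $a(\frac12)$, $b(\frac12)$ form a stabilizing pair of $(U_a,U_b)$. For $a=b$ this pair witnesses future and past triviality, since $\vP(a(\frac12),a(\frac12))$ is a point.

(b) The vertex $v$ is final in $V_v^+$, so this set is future connected. For $w\in K[0]$ we have $(V_w^+)_{\geq w}=\{w\}$. Hence Proposition \ref{p:Flow}, with $r=1$ and $z=w$, gives $w\in\St^+(\alpha;V_w^+)$ for every d-path $\alpha$ in $V_v^+$. Finally, $V_v^+$ is future trivial because $\vP(v,v)$ is a point. The statement for the sets $V_v^-$ is dual.
\end{proof}

When $K$ is finite, so are these three systems, and Theorem \ref{t:Coarsest} applies.

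\begin{cor}\label{c:Main}
Let $K$ be a finite pre-cubical set with no loops. For every equivalence system $\fF$, the d-space $|K|$ has unique coarsest stable future, past and total $\fF$--component systems. All three are finite, and the future and past ones are closed.\qed
\end{cor}

\section{Final remarks}

\begin{rem}
The finiteness of $\cA$ enters the proof of Theorem \ref{t:Union} only in the first paragraph of the proof of Proposition \ref{p:Top}. For future systems it is therefore enough that no sequence $t_0\leq t_1\leq\cdots$ meets infinitely many components of $\cA$. By Proposition \ref{p:Rounding}(a), the system $\{V_v^+\}$ has this property whenever $K$ has no infinite strictly increasing sequence of vertices. Every such $K$ with no loops, finite or not, thus has a coarsest future system, and that system is closed. Some hypothesis is necessary, as \cite[Remark 4.11]{Z} shows.
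\end{rem}

\begin{rem}
The union need not be closed if only an infinite member of $\Sigma$ is closed. On the directed real line, the future system $\{(n,n+1]\}_{n\in\mathbb{Z}}$ is closed, but its union with the future system $\{\mathbb{R}\}$ is not.
\end{rem}

\end{document}
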